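# Gapless third-order topological insulator induced by disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional Benalcazar–Bernevig–Hughes model with independent random intra-cell hoppings has a gapless third-order topological Anderson insulator (TOTAI) phase. This answers a question of Lóio, Gonçalves, Ribeiro and Castro, who found a TOTAI in this model numerically and classified it as gapped. In the phase established here, localized levels are dense around the Fermi energy, and an open cube has eight corner states and octupole moment 1/2. At weak disorder $W$, the phase boundary lies at mean hopping $\gamma=1+W^2/72+O(W^4\ln(1/W))$, which confirms the self-consistent Born approximation to this accuracy. At strong disorder the system is a trivial Anderson insulator. The proof yields a gapless $d$th-order topological Anderson insulator in every dimension $d\ge2$.

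## I. Introduction

Higher-order topological insulators carry protected states on boundaries of codimension two or more. The basic examples are the Benalcazar–Bernevig–Hughes (BBH) models, whose corner states accompany a quantized quadrupole or octupole moment [1]. When the bulk and the boundaries are gapped, chiral corner states are counted by a Fredholm index [2].

Disorder can turn a trivial insulator into a topological one [3]. The usual explanation of these topological Anderson insulators is a change of sign of the mass in the self-consistent Born approximation (SCBA) [4]. Second-order versions were found numerically in two dimensions [5,6], including a gapless one [6].

Lóio *et al.* [7] reported the first TOTAI, in the disordered 3D BBH model at $\gamma=1.1$ and $2.55\lesssim W\lesssim3.54$. Their evidence came from finite-size calculations and a numerical solution of the SCBA. They described the phase as gapped and asked whether gapless TOTAIs exist.

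The closest rigorous results concern other settings. The bulk-edge correspondence is known for chiral chains with a mobility gap [8]. Elgart proved localization close to the renormalized band edge of the 3D Anderson model [9]. Bal recently showed, for classes of two-dimensional continuum models, that an interface index takes its Born value even when rare regions fill the gap [10]. That result concerns first-order topology and does not address localization.

Here we prove that the model of Ref. [7], with no modification, has a gapless TOTAI phase. We locate its weak-disorder boundary and establish localization in the bulk and in the presence of surfaces and hinges. We also show that the gap reported in Ref. [7] closes in the thermodynamic limit.

Section II defines the model and collects the tools. Section III states and proves the results, and Sec. IV discusses their scope.

## II. Model and methods

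*Model.—* Let $d\ge2$. The set of sites $\Lambda$ is either the open cube $\{1,\dots,2L\}^d$ or a product of $d$ factors, each equal to $\mathbb Z$ or $\mathbb N=\{1,2,\dots\}$. For $d=3$, the infinite geometries describe the bulk, a surface, a hinge and a corner. Site $x$ lies in the unit cell with coordinates $r_a=\lceil x_a/2\rceil$. We write $|x-y|$ for the maximum-norm distance between the cells of $x$ and $y$.

Let $A$ be the nearest-neighbor Hamiltonian with amplitude $\epsilon_a(x)=(-1)^{x_1+\dots+x_{a-1}}$ on the bond $(x,x+e_a)$. For an intra-cell bond $b$, let $U_b$ be the part of $A$ on that bond, and put $U=\sum_bU_b$. The Hamiltonian is

$$H=A+\sum_b(\gamma-1+W\Delta_b)U_b, \tag{1}$$

where the $\Delta_b$ are independent and uniform on $[-\frac12,\frac12]$. The signs $\epsilon_a$ put flux $\pi$ through every plaquette, so for $d=3$ this is the model of Ref. [7] up to a choice of gauge. It anticommutes with the chiral operator $(-1)^{x_1+\dots+x_d}$. The clean model is trivial for $\gamma>1$.

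We consider two regimes. The positive constants $W_0,W_1,C_0,c_0$ depend only on $d$ and are fixed in the proofs.

- **Weak disorder.** Here $0<W\le W_0$, $|\gamma-1|\le dW$, and
$$m=\gamma-1-\frac{W^2}{24d}\quad\text{satisfies}\quad |m|\ge C_0W^{\min(d+1,4)}\ln\frac1W. \tag{2}$$
We set $E_0=|m|/8$, $\mu=c_0|m|$ and $L_0=\lceil W^{-20}\rceil$.
- **Strong disorder.** Here $W\ge W_1$ and $0\le\gamma\le2$. We set $m=\gamma-1+W/4>0$, $E_0=1$ and $\mu=\frac12$, and $L_0$ is a large constant.

In both regimes, $\nu=1$ if $m<0$ and $\nu=0$ if $m>0$. Open cubes always have at least $L_0$ cells per side.

*Topological properties.—* On $\mathbb N^d$ we count the zero modes. We also use the corner charge $\sum_x[P(x,x)-\frac12]$, where $P$ projects on the negative energies.

On the open cube we use the many-body multipole moment [11,12]. With $\theta=2\pi\prod_a(r_a/L)$, it is

$$o=\frac1{2\pi}\arg\Big[e^{-i\operatorname{Tr}\theta/2}\,{\det}_P\,e^{i\theta}\Big]\bmod1, \tag{3}$$

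where $\det_P$ is the determinant of the compression to the range of $P$. For $d=3$ this is the octupole moment.

On the cube, $\det H$ is a nonzero polynomial in the $\Delta_b$. Almost surely, therefore, chiral symmetry exchanges $P$ and $1-P$. For any unitary $\mathcal U$ and any projector $P$, Jacobi's identity for complementary minors gives

$${\det}_P\,\mathcal U=\det\mathcal U\;\overline{{\det}_{1-P}\,\mathcal U}. \tag{4}$$

The bracket in Eq. (3) is thus real, as observed in Refs. [5,6]. Our task is to find its sign.

*Spectral properties.—* We call the system gapless if its spectrum contains an interval around $E=0$.

We compare $H$ with the clean model $H_m=A+mU=\sum_a\epsilon_ah_a$. Here $h_a$ is the chain in direction $a$ with alternating hoppings $1+m$ and $1$. The $d$ terms anticommute, so $H_m^2=\sum_ah_a^2$.

For $m>0$, the triangle inequality gives $h_a^2\ge m^2$ on every chain. For $m<0$, this bound holds on $\mathbb Z$. On a chain with ends, $h_a^2$ is the compression of the operator on $\mathbb Z$, minus one rank-one projector per end. It therefore has at most one level below $m^2$ per end. Consequently $H_m^2$ has at most one such level per corner, and none if $\Lambda$ has no corner.

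For $m<0$, the vector with entries $[-(1+m)]^{r-1}$ on the sites $2r-1$ is a zero mode of the half-line. Products of this vector and its mirror image give orthonormal vectors $\psi_\kappa$, one for each corner $\kappa$. They are exact zero modes on $\mathbb N^d$, and $\|H_m\psi_\kappa\|\le de^{-|m|L}$ on the cube.

Put $\Pi=\sum_\kappa|\psi_\kappa\rangle\langle\psi_\kappa|$ for $m<0$ and $\Pi=0$ for $m>0$. By the level count, $\Pi$ is the projector on $H_m^2<m^2$, up to an error $O(e^{-|m|L}/|m|)$ on the cube. In every geometry we obtain

$$\|(H_m+|m|\Pi)^{-1}\|\le2/|m|. \tag{5}$$

*Localization properties.—* Cutting a box out of the sample would create new corner states. We instead switch the disorder off outside a set of cells $X$:

$$H^X=H_m+|m|\Pi+Y_X,\qquad Y_X=\sum_{b\subset X}y_bU_b,\qquad y_b=\gamma-1-m+W\Delta_b .$$

We write $G^X=(H^X-z)^{-1}$. Note that $H^\Lambda=H+|m|\Pi$, and that the range of each $y_b$ contains $0$.

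If two operators differ by $Y$, their resolvents obey

$$G_{\rm new}=G_{\rm old}-G_{\rm old}(Y-YG_{\rm new}Y)G_{\rm old}. \tag{6}$$

We also use three known inequalities.

- **Combes–Thomas** [13]. Let $\|(H-z)^{-1}\|\le1/\eta$. Suppose $\|e^fHe^{-f}-H\|\le\eta/2$ for all bounded $f$ with $|f(x)-f(y)|\le\lambda|x-y|$. Then $|(H-z)^{-1}(x,y)|\le(2/\eta)e^{-\lambda|x-y|}$.
- **Remez** [14]. Let $f$ be a real polynomial of degree at most $n$ on a convex body $\mathcal K\subset\mathbb R^k$. If $\mathcal A\subset\mathcal K$ has relative volume $\rho>0$, then $\sup_{\mathcal K}|f|\le(4k/\rho)^n\sup_{\mathcal A}|f|$.
- **Matrix Efron–Stein** [15, Cor. 5.1]. Let $M$ be a bounded Hermitian $n\times n$ function of independent variables, and let $M^{(b)}$ result from resampling variable $b$. If $\sum_b(M-M^{(b)})^2\le v$ always, then $\mathbb P(\|M-\mathbb EM\|\ge t)\le2ne^{-t^2/2v}$.

## III. Results

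**Theorem.** In either regime the following statements hold.

1. On $\mathbb N^d$, almost surely $\dim\ker H=\nu$ and the corner charge is $-\nu/2$. For $\nu=1$, the zero mode lives on one sublattice and decays exponentially from the corner.
2. On the open cube, with probability tending to one as $L\to\infty$, exactly $2^d\nu$ eigenvalues satisfy $|E|<e^{-2\sqrt L}$. They belong to corner states and obey $|E|\le e^{-\mu L/4}$. Moreover, $o=\nu/2$.
3. If $|\gamma-1|\le W/2$, the spectrum in each infinite geometry almost surely contains $[-2\sqrt d,2\sqrt d]$. This holds for every $W>0$, also outside the two regimes.
4. In each infinite geometry without a corner, the spectrum in $I=(-E_0,E_0)$ is almost surely pure point. There are finite random constants $C_x$ such that
$$\sup_t|\langle y|e^{-itH}1_I(H)|x\rangle|\le C_xe^{-\mu|x-y|/7}.$$

In particular, for $d=3$ and small $W$, the system is a gapless TOTAI throughout

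$$1<\gamma\le1+\frac{W^2}{72}-C_0W^4\ln\frac1W .$$

Table I shows the sequence of phases at fixed $\gamma$. Its first column includes $W<(\gamma-1)/d$. In that range the triangle inequality gives $|H|\ge\sqrt d(\gamma-1)-dW/2>0$ in every geometry.

| | Trivial insulator | TOTAI | Anderson insulator |
|---|---|---|---|
| Disorder | $W\le W_-$ | $W_+\le W\le W_0$ | $W\ge W_1$ |
| Corner states | 0 | 8 | 0 |
| Spectrum | Gapless for $W\ge2(\gamma-1)$ | Gapless | Gapless |
| States near $E=0$ | Localized or absent | Localized | Localized |

*Table I. Phases for $d=3$ and $\gamma$ slightly above 1. Here $W_\pm=W_c[1\pm CW_c^2\ln(1/W_c)]$ and $W_c=\sqrt{72(\gamma-1)}$.*

The proof rests on two estimates, valid in every geometry.

**Proposition 1.** In either regime, let $L\ge L_0$, let $X$ have diameter at most $3L$, and let $z\in\mathbb C$ with $|z|\le E_0$. With probability at least $1-L^{-4d}$, $G^X$ exists and

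$$|G^X(x,y)|\le2e^{\sqrt L-\mu|x-y|}\quad\text{for all }x,y\in\Lambda. \tag{7}$$

**Proposition 2.** At weak disorder, let $X$ contain $n$ sites. The probability that $H^X$ has spectrum in $[-|m|/4,|m|/4]$ is at most $2n\exp(-c|m|/W^{d+1})$, where $c>0$ depends only on $d$.

Sections III A–C derive the theorem from these estimates. Section III C also deduces Proposition 1 from Proposition 2, which is proved independently in Sec. III D.

### A. Topological phase diagram

In this subsection constants may depend on $\gamma$ and $W$, and $o(1)$ refers to $L\to\infty$. We take $c_0\le\frac12$, so that $\sum_xe^{\mu|x-\kappa|}|\psi_\kappa(x)|\le C$.

*Corner state.—* Let $\Lambda=\mathbb N^d$, let $|x|$ be the distance to the corner, and let $X_L$ be the cube of $L^d$ cells at the corner. By the Borel–Cantelli lemma, Eq. (7) almost surely holds for $X_L$ at $z=0$ for all large $L$.

Suppose that $Hu=0$ and $\Pi u=0$. Then $u=-G^{X_L}Y_{\Lambda\setminus X_L}u$, and the right side tends to zero at each site. Hence $\dim\ker H\le\operatorname{rank}\Pi=\nu$.

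Now let $\nu=1$ and write $\Pi=|\psi\rangle\langle\psi|$. The block of $H_m$ acting on the sublattice of $\psi$ is Fredholm with index one. The finite-rank chiral perturbation $Y_{X_L}$ preserves this index, so $H_m+Y_{X_L}$ has a zero mode $u_L$ on that sublattice. Invertibility of $H^{X_L}$ forces $\langle\psi|u_L\rangle\neq0$. With the normalization $\langle\psi|u_L\rangle=1$,

$$u_L=|m|G^{X_L}\psi,\qquad |u_L(x)|\le Ce^{\sqrt L-\mu|x|}. \tag{8}$$

The resolvent identity gives $u_{L+1}-u_L=-G^{X_{L+1}}Y_{X_{L+1}\setminus X_L}u_L$. Therefore

$$|u_{L+1}(x)-u_L(x)|\le CL^de^{3\sqrt L-\mu L/2}e^{-\mu|x|/2}.$$

This is summable in $L$. The limit $u$ decays exponentially and satisfies $Hu=0$ and $\langle\psi|u\rangle=1$. Chiral symmetry gives $P(x,x)=\frac12-|u(x)|^2/(2\|u\|^2)$, while $P(x,x)=\frac12$ for $\nu=0$. This proves statement 1.

*Finite cube.—* All assertions below hold with probability tending to one. Equation (7) gives $\|(H+|m|\Pi)^{-1}\|\le e^{2\sqrt L}$. Hence at most $\operatorname{rank}\Pi=2^d\nu$ eigenvalues of $H$ satisfy $|E|<e^{-2\sqrt L}$.

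For $\nu=1$, a reflection and a gauge change identify any corner $\kappa$ with the corner of $\mathbb N^d$. Truncate the vector (8) at distance $L/3$ and normalize it to obtain $\varphi_\kappa$. Then $\|H\varphi_\kappa\|\le e^{-\mu L/4}$. The $\varphi_\kappa$ have disjoint supports, as do the $H\varphi_\kappa$. The min-max principle for $H^2$ now gives $2^d$ eigenvalues with $|E|\le e^{-\mu L/4}$.

Let $P_0$ project on these corner levels, with $P_0=0$ for $\nu=0$. Let $P_\pm$ project on the remaining positive and negative levels. For $\nu=1$, the separation of levels gives $P_0=\sum_\kappa|\varphi_\kappa\rangle\langle\varphi_\kappa|+o(1)$ in norm. Each $\varphi_\kappa$ is concentrated within distance $L^{3/4}$ of its corner, where $\theta$ varies by $o(1)$. Thus $\|[\theta,P_0]\|=o(1)$.

*Locality of the occupied states.—* We next show that $\|[\theta,P_\pm]\|=o(1)$. Put $\delta=e^{-L^{2/3}}$ and

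$$S=\frac2\pi\arctan\frac H\delta=\frac2\pi\int_\delta^\infty\operatorname{Re}\,(H-i\eta)^{-1}d\eta .$$

The level count shows that $S=P_+-P_-+o(1)$ in norm.

Consider $|x-y|\ge L^{3/4}$. For $\eta>E_0$, the Combes–Thomas inequality bounds the integrand by $(2/\eta)(1+c\eta)^{-|x-y|}$.

For fixed $\eta\in[\delta,E_0]$, start from Eq. (7) and remove the rank-one terms of $|m|\Pi$ one at a time. In Eq. (6) we have $\|G_{\rm new}\|\le1/\delta$. Each removal therefore turns a bound $Me^{-\mu|x-y|}$ into $CM^2\delta^{-1}e^{-\mu|x-y|}$. After at most $2^d$ removals, the integrand is at most $\exp(CL^{2/3}-\mu L^{3/4})$. When Eq. (7) fails, we use the bound $1/\eta$.

Averaging and integrating gives $\mathbb E|S(x,y)|\le CL^{2/3-4d}$. There are $O(L^{2d})$ pairs of sites, so this long-range part of $S$ has norm $o(1)$ by Markov's inequality.

The remaining part $S_1$ has norm at most 2 and only connects sites with $|\theta(x)-\theta(y)|\le CL^{-1/4}$. The function $t\mapsto e^{it\theta}S_1e^{-it\theta}$ is thus bounded and of exponential type $CL^{-1/4}$. Bernstein's inequality gives $\|[\theta,S_1]\|\le CL^{-1/4}$. The claim follows from $P_\pm=\frac12(1-P_0\pm S)+o(1)$.

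*Multipole moment.—* A relation between open-boundary multipole invariants and corner states appears in Ref. [16]. Here we derive the relation we need without a spectral gap.

For $0\le s\le1$, let $Z(s)=\det_{P_-}e^{is\theta}$. By chiral symmetry it also equals $\det_{P_+}e^{is\theta}$. The commutator bounds show that $e^{is\theta}$ is block diagonal with respect to $P_-,P_0,P_+$ up to $o(1)$, uniformly in $s$. Its diagonal blocks are therefore nearly unitary, and $Z(s)\ne0$.

We have $\theta=2\pi$ at one corner and $\theta=O(1/L)$ at the others. Taking a Schur complement, which has the fixed size $2^d\nu$, gives

$${\det}_{P_++P_0}\,e^{is\theta}=Z(s)\,[e^{2\pi is\nu}+o(1)].$$

Equation (4), applied to $P_-$, now reads

$$Z(s)/\overline{Z(s)}=e^{is\operatorname{Tr}\theta}\,[e^{-2\pi is\nu}+o(1)].$$

Since $Z$ is continuous and $Z(0)=1$, we obtain $\arg Z(1)=\frac12\operatorname{Tr}\theta-\pi\nu+o(1)$.

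Finally, $P-P_-\le P_0$ and $P_0e^{i\theta}P_0=P_0+o(1)$. Another Schur complement gives $\det_Pe^{i\theta}=Z(1)[1+o(1)]$. The bracket in Eq. (3) is real and has phase $-\pi\nu+o(1)$, so $o=\nu/2$ exactly. This proves statement 2.

### B. Density of states

Statement 3 follows from the standard rare-region argument, used in a related setting in Ref. [10]. If $|\gamma-1|\le W/2$, each intra-cell hopping lies within any given $\varepsilon$ of 1 with positive probability. Almost surely, there are arbitrarily large cubes on which all of them do so.

On $\mathbb Z^d$ the bands of $A$ are $\pm2(\sum_a\cos^2k_a)^{1/2}$, which fill $[-2\sqrt d,2\sqrt d]$. Bloch waves cut off inside these cubes are approximate eigenvectors of $H$, with errors that vanish as the cubes grow and $\varepsilon\to0$. This proves statement 3.

The bulk spectrum is the support of the density-of-states measure. Every interval around $E=0$ thus contains a positive number of states per volume. At $\gamma=1.1$ this holds for all $W\ge0.2$, so the gap seen in Ref. [7] is a finite-size pseudogap.

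At weak disorder, Proposition 2 quantifies how rare these states are. A cube has more than $2^d\nu$ levels in $[-|m|/4,|m|/4]$ with probability at most $2(2L)^d\exp(-c|m|/W^{d+1})$.

### C. Localization properties

*Proof of statement 4.—* We use a two-box argument in the spirit of Refs. [17,18]. Here $\Pi=0$. Let $Q$ and $Q^+$ consist of the cells within distance $L$ and $L+1$ of $x$.

Suppose that Eq. (7) holds for $X=Q$ at a real energy $E$. For $u\neq0$ supported in $Q^+$, write $u=G^Q(H^Q-E)u$ and split $(H^Q-E)u$ into its parts inside and outside $Q$. For large $L$ this gives

$$|u(x)|^2<e^L\|1_Q(H-E)u\|^2+e^{-\mu L}\|u\|^2. \tag{9}$$

Let $\mathcal B_x\subset[-E_0,E_0]$ be the set of energies where Eq. (9) fails for some such $u$. It depends only on the disorder in $Q$, and it contains a given energy with probability at most $L^{-4d}$.

Equation (9) says that a matrix of size $O(L^d)$, quadratic in $E$, is positive definite. This property can change only at a zero of the determinant. Hence $\mathcal B_x$ is a union of $O(L^d)$ closed intervals. If the determinant vanishes identically, $\mathcal B_x$ is the whole interval.

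Take $L=\lfloor|x-y|/3\rfloor$, so that $\mathcal B_x$ and $\mathcal B_y$ are independent. If they intersect, an endpoint of one lies in the other. This has probability at most $CL^{-3d}$, which is summable over $y$. Almost surely, the two sets are disjoint for all $y$ far enough from $x$.

For such $y$, restrict $H$ to any large finite box, with orthonormal eigenvectors $u_j$. Each $u_j$ with energy in $I$ obeys $|u_j(x)|\le e^{-\mu L/2}\|1_{Q^+}u_j\|$ or the analogous bound at $y$. The Cauchy–Schwarz inequality gives

$$\sum_{E_j\in I}|u_j(x)u_j(y)|\le CL^{d/2}e^{-\mu L/2}.$$

The restrictions converge strongly to $H$. The same bound therefore holds for $|\langle y|f(H)|x\rangle|$, for every continuous $f$ supported in $I$ with $|f|\le1$. Approximating $e^{-itE}1_I(E)$ pointwise gives the dynamical bound. The RAGE theorem then excludes continuous spectrum in $I$. ∎

*Proof of Proposition 1.—* We use multiscale analysis [19,17]. Following an idea of Bourgain [20] and Krüger [21], we replace the Wegner estimate by a lower bound on a determinant. At strong disorder we first divide $H^X$ and $z$ by $W$, so that $|y_b|\le1$ in both regimes. Constants now depend only on $d$.

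Put $\alpha=2d+4$ and

$$L_{k+1}=L_k^\alpha,\qquad\mu_0=2\mu,\qquad\mu_{k+1}=\mu_k-L_k^{-1/4}.$$

Our choices of $L_0$ ensure $\mu\le\mu_k\le1$. Call $X$ *$k$-regular* if $G^X$ exists and $|G^X(x,y)|\le\exp(\sqrt{L_k}-\mu_k|x-y|)$ for all $x,y$. Let $p_k$ be the supremum of the failure probability over sets of diameter at most $3L_k$. We prove by induction that

$$p_k\le L_k^{-6\alpha d}. \tag{10}$$

This bound implies that the empty set, which involves no randomness, is $k$-regular.

*Initial scale, weak disorder.* Outside the event of Proposition 2, $\|G^X\|\le8/|m|$. For a $2\mu$-Lipschitz function $f$, the explicit form of $\psi_\kappa$ gives $\|(e^{\pm(f-f(\kappa))}-1)\psi_\kappa\|\le C\mu/|m|$. Hence $\|e^fH^Xe^{-f}-H^X\|\le C\mu$. For small $c_0$, the Combes–Thomas inequality shows that $X$ is 0-regular. By Eq. (2), the exceptional probability is at most $CL_0^dW^{cC_0}$. This proves Eq. (10) for $k=0$ when $C_0$ is large.

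*Initial scale, strong disorder.* The rescaled intra-cell Hamiltonian of one cell is a bounded matrix of size $2^d$. At $y=0$ its eigenvalues have modulus at least $\frac14$. Apply the Remez inequality to its determinant. Except with probability $CL_0^d\exp(-2^{-d}\sqrt{L_0})$, all these matrices have inverses of norm at most $\frac12e^{\sqrt{L_0}}$. Fix $L_0$ large and take $W_1=e(d+1)e^{\sqrt{L_0}}$. The Neumann series in the rescaled inter-cell hopping and energy has ratio at most $1/e$, which gives 0-regularity.

*Patching.* Write $L=L_k$ and tile space by blocks $B$ with $L$ cells per side. Let $\tilde B$ be the union of $B$ and its $3^d-1$ neighbors. Suppose that $X\cap\tilde B$ is $k$-regular for every $B$. Then

$$(H^X-z)\sum_BG^{X\cap\tilde B}1_B=1+\sum_BY_{X\setminus\tilde B}\,G^{X\cap\tilde B}1_B .$$

The last sum only connects sites with $|x-y|>L$. Its row and column sums, weighted by $e^{\mu_{k+1}|x-y|}$, are at most

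$$Ce^{\sqrt L}\sum_{j>L}j^{d-1}e^{-jL^{-1/4}}\le\tfrac12 .$$

A Neumann series gives a right inverse of $H^X-z$. It is the inverse because this operator is normal, and

$$|G^X(x,y)|\le2e^{\sqrt L-\mu_{k+1}|x-y|}. \tag{11}$$

*Induction.* Let $X$ have diameter at most $3L_{k+1}$. Call $B$ bad if the intersection of $X$ with some union of blocks of $\tilde B$ is not $k$-regular. This has probability at most $Cp_k$, and blocks with disjoint $\tilde B$ are independent.

Except with probability $(CL^{\alpha d}p_k)^{2\alpha}$, there is no family of $2\alpha$ bad blocks with disjoint $\tilde B$. The union $\mathcal S$ of the $\tilde B$ over all bad $B$ then has at most $2\alpha7^d$ blocks. By patching, Eq. (11) holds for $X_0=X\setminus\mathcal S$.

There are at most $L^C$ candidates for $\mathcal S$. Fix one, and condition on disorder outside it for which $X_0$ satisfies Eq. (11). Let $X_j$ be obtained by restoring the part of $X$ in the first $j$ blocks of $\mathcal S$.

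On the $n\le CL^d$ restored sites, consider $\det(1+Y_{X_j\setminus X_0}G^{X_0})$. It is a polynomial of degree at most $n$ in at most $dn$ uniform variables, and it equals 1 at $y=0$. By the Remez inequality for its real part, its modulus exceeds $e^{-nL}$ except with probability $4dne^{-L}$. Since $\|G^{X_0}\|\le e^{2\sqrt L}$, Cramer's rule then gives

$$\|G^{X_j}\|\le\exp(CL^{d+1}).$$

Apply Eq. (6) to the passage from $X_{j-1}$ to $X_j$, which changes a single block. A bound $M_{j-1}e^{-\mu_{k+1}|x-y|}$ becomes one with $M_j\le\exp(CL^{d+1})M_{j-1}^2$. The number of steps depends only on $d$. The final prefactor is thus at most $\exp(C'L^{d+1})\le\exp\sqrt{L_{k+1}}$, and $X$ is $(k+1)$-regular. Summing over $j$ and over the candidates,

$$p_{k+1}\le(CL^{-5\alpha d})^{2\alpha}+L^Ce^{-L}\le L_{k+1}^{-6\alpha d}.$$

This proves Eq. (10). For a general $L$ with $L_k\le L<L_{k+1}$, patch once at scale $L_k$. The failure probability is at most $CL^dp_k\le L^{-4d}$. ∎

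### D. Self-consistent Born approximation

It remains to prove Proposition 2. We integrate out energies above $KW$ with a smooth Feshbach map [22], and then estimate the mean and the fluctuations of the resulting $T$ matrix.

The number $K$ is large and is fixed before $W_0$. Constants $C$ depend only on $d$, while $C_K$ may also depend on $K$. Here $o(1)$ refers to $W\to0$, uniformly in $\gamma$, $X$ and $\Lambda$. We have $W^4\le|m|\le(d+1)W$. Put $\ell=1$ for $d\ge3$ and $\ell=\ln(1/W)$ for $d=2$.

*Clean propagator.—* Define

$$\tau=(KW)^{-2},\qquad\chi=e^{-\tau A^2/2},\qquad g=\int_0^\tau Ae^{-tA^2}dt,\qquad N=(A^2+m^2)^{1/2}.$$

Then $Ag=1-\chi^2$. We measure errors in the norm

$$\|O\|_*=\|N^{-1/2}ON^{-1/2}\|\le\|O\|/|m|.$$

From now on $h_a$ is the uniform chain, so that $A^2=\sum_ah_a^2$. Put $s=\sqrt{1+t}$. For $j=0,1$, the kernel of $h_a^je^{-th_a^2}$ on $\mathbb Z$ at separation $n$ obeys

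$$\Big|\int\frac{dk}{2\pi}e^{ikn}(2\cos k)^je^{-4t\cos^2k}\Big|\le Cs^{-1-j}e^{-|n|/s}.$$

To see this, shift $k$ by $\pm i/s$ and use $\operatorname{Re}\cos^2(k\pm i/s)\ge\cos^2k-\sinh^2(1/s)$.

The method of images extends the bound to the half-line, and to a finite chain when $s\le L$. The image terms alone obey it with $|n|$ replaced by the distance to the nearest end. Multiplying the one-dimensional bounds gives

$$|g(x,y)|\le Cw(|x-y|),\qquad w(\rho)=\int_1^{\sqrt{1+\tau}}s^{-d}e^{-\rho/s}ds\le C(1+\rho)^{1-d}.$$

It follows that

$$\sum_y|g(x,y)|\le\frac C{KW},\qquad\sum_y|g(x,y)|^2\le C\ell,\qquad\sum_{\rho\ge0}w(\rho)\le C\ell. \tag{12}$$

The operator $g$ is real, symmetric and odd under the chiral operator. Hence $U_bgU_b=g_bU_b$ for a number $g_b$. On $\mathbb Z^d$, the $2d$ bonds at a site contribute equally to $(Ag)(x,x)=1-\chi^2(x,x)$. Including the image terms, we find

$$g_b=\frac1{2d}+O(\tau^{-d/2})+O\Big(\sum_aw(\rho_a)\Big), \tag{13}$$

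where $\rho_a$ is the distance from $b$ to the boundary in direction $a$.

Equation (13) also gives the SCBA phase boundary in closed form. On that boundary the effective Hamiltonian is $A$. Letting $\tau\to\infty$ in the bulk, the self-energy is

$$-\frac{W^2}{12}\sum_bU_bA^{-1}U_b=-\frac{W^2}{24d}\,U .$$

The SCBA boundary is therefore exactly $m=0$.

We need two more bounds. The diagonal of $e^{-th_a^2}$ decreases with $t$, and finite chains have $L\ge2/|m|$. This diagonal is thus at most $C[(1+t)^{-1/2}+|m|]$ for all $t$. Inserting this into $N^{-1}=\int_0^\infty(\pi t)^{-1/2}e^{-tN^2}dt$ gives

$$(\chi^2N^{-1})(x,x)\le C_KW^{d-1},\qquad\|1_{\mathcal L}N^{-1/2}\|^2\le C\ln(1/W). \tag{14}$$

Here $\mathcal L$ is any layer of cells with fixed $r_a$. The second bound uses $N^{-1}\le(h_a^2+m^2)^{-1/2}$.

*The $T$ matrix.—* Write $V=mU+Y_X=\sum_bv_bU_b$. Then $|v_b|\le(d+1)W$ and

$$v_b=m+\frac{\sigma_b^2}{2d}+\xi_b .$$

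Inside $X$, $\xi_b=W\Delta_b$ and $\sigma_b^2=W^2/12$. Outside $X$, both vanish. Define

$$\Omega=(1+gV)^{-1},\qquad T=V\Omega,\qquad R=\Omega g .$$

These satisfy $\Omega=1-gT$ and $R=g-gTg$. As for $g$, we have $U_bRU_b=R_bU_b$ for a number $R_b$. The derivatives with respect to $v_b$ are $\partial_b\Omega=-RU_b\Omega$ and $\partial_bR=-RU_bR$. For a second self-adjoint potential $V'$,

$$T'-T=\Omega^\dagger(V'-V)\Omega'. \tag{15}$$

In the Neumann series for $\Omega$ and $R$, replace every matrix element by its modulus and every $|v_b|$ by $(d+1)W$. This gives deterministic entrywise majorants $\bar\Omega$ and $\bar R$. By Eq. (12), the row and column sums of $\bar\Omega-1$ are at most $C/K$. The matrix $\bar R$ is symmetric, with

$$\bar R(x,y)\le C,\qquad\sum_y\bar R(x,y)^2\le C\ell. \tag{16}$$

Below, entrywise bounds are turned into norm bounds by taking row and column sums (the Schur test).

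*Mean of $T$.—* The variable $\xi_b$ is symmetric, so Taylor's theorem gives

$$\mathbb E[\xi_bf]=\sigma_b^2\,\mathbb E[\partial_bf]+O(W^4\sup|\partial_b^3f|).$$

Apply this to the entries of $U_b\Omega$. Its first and third derivatives are $-R_bU_b\Omega$ and $-6R_b^3U_b\Omega$. In norm, we obtain

$$\mathbb ET=\sum_bU_b\Big[\Big(m+\frac{\sigma_b^2}{2d}\Big)\mathbb E\Omega-\sigma_b^2\,\mathbb E(R_b\Omega)\Big]+O(W^4). \tag{17}$$

In particular, $\|\mathbb ET\|\le C(|m|+W^2)$.

Next we factorize $\mathbb E(R_b\Omega)$. For functions of independent variables, the martingale decomposition gives $|\operatorname{Cov}(f_1,f_2)|\le\sum_{b'}\operatorname{osc}_{b'}f_1\operatorname{osc}_{b'}f_2$. Here $\operatorname{osc}_{b'}$ is the largest change caused by varying $\xi_{b'}$ alone. The derivative formulas yield

$$|\operatorname{Cov}(R_b,\Omega(x,y))|\le CW^2\sum_{b'}\ \sum_{x_1\in b,\ x_2,x_3\in b'}\bar R(x_1,x_2)^2\,\bar\Omega(x_3,y).$$

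By Eq. (16), factorizing the average in Eq. (17) costs at most $C\ell W^4$ in norm. Moreover, $R=g-gTg$ and Eq. (12) give $|\mathbb ER_b-g_b|\le C\ell(|m|+W^2)$.

When we insert Eq. (13), the terms $\sigma_b^2/2d$ cancel. This leaves

$$\|\mathbb ET-(mU+D)\,\mathbb E\Omega\|\le C_K\ell W^2(|m|+W^2), \tag{18}$$

where $D$ collects the image terms. By Eq. (2), the right side is $|m|\,o(1)$.

By Eqs. (12) and (13), $D$ is a sum of operators supported in single layers, whose norms add up to at most $C\ell W^2$. Equation (14) and $|m|\ge W^4$ then give

$$\|D\|_*\le C\ell W^2\ln(1/W),$$

$$\|Dg\,\mathbb ET\|_*\le\frac{\|N^{-1/2}D\|\,\|g\|\,\|\mathbb ET\|}{|m|^{1/2}}\le C\ell W\sqrt{\ln(1/W)} .$$

Thus $\|D\,\mathbb E\Omega\|_*=o(1)$. Since $\|\mathbb E\Omega-1\|\le C/K$, we conclude that

$$\|\mathbb ET-mU\|_*\le C/K+o(1). \tag{19}$$

*Fluctuations of $T$.—* Let $M=N^{-1/2}\chi T\chi N^{-1/2}$ and $\Phi=\Omega\chi N^{-1/2}$. Applying Eq. (15) to the potentials $mU$ and $V$ shows that $M-\mathbb EM$ is supported on a deterministic subspace of dimension at most $n$.

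By the same identity, changing $v_b$ by $\zeta$, with $|\zeta|\le W$, changes $M$ by

$$\frac{\zeta}{1+\zeta R_b}\,\Phi^\dagger U_b\Phi .$$

The square of this change is at most $4W^2\|1_b\Phi\|^2\,\Phi^\dagger1_b\Phi$, where $1_b$ projects on the two sites of $b$. Equation (14) and the row sums of $\bar\Omega$ give $\|1_b\Phi\|^2\le C_KW^{d-1}$. Also $\sum_b1_b=d$ and $\|\Phi\|^2\le4/|m|$. For every configuration, therefore,

$$\sum_b(M-M^{(b)})^2\le C_KW^{d+1}/|m| .$$

The matrix Efron–Stein inequality gives

$$\mathbb P\big(\|\chi(T-\mathbb ET)\chi\|_*\ge1/K\big)\le2n\exp\Big(-\frac{|m|}{C_KW^{d+1}}\Big). \tag{20}$$

*Inversion.—* Take a configuration outside the event in Eq. (20), and any real $E$ with $|E|\le|m|/4$. Put $V_E=|m|\Pi-E$. Let $\Omega'$ and $T'$ correspond to $V'=V+V_E$, so that $H^X-E=A+V'$. Equation (15) gives $\|T'-T-V_E\|\le C|m|/K$.

We compare the effective operator with the clean one:

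$$F=A+\chi T'\chi,\qquad F_0=A+mU+V_E .$$

The spectral theorem gives $\|(1-\chi)N^{-1/2}\|\le\tau^{1/4}$. Dropping the two factors $\chi$ around $mU+V_E$ therefore costs at most $C|m|^{1/2}\tau^{1/4}\le CK^{-1/2}$ in the norm $\|\cdot\|_*$. Together with Eqs. (19) and (20), this gives

$$\|F-F_0\|_*\le CK^{-1/2}+o(1).$$

By Eq. (5), $|F_0|\ge|m|/4$. Since $\|A-F_0\|\le C|m|$, we have $N^2\le CF_0^2$. Operator monotonicity of the square root gives $N\le C|F_0|$, and hence $\|N^{1/2}F_0^{-1}N^{1/2}\|\le C$. Choosing $K$ large and then $W_0$ small makes $F$ invertible.

Finally, $Ag=1-\chi^2$ implies $(A+V')\Omega'=A+\chi^2T'$. It follows that

$$(A+V')\Omega'\chi=\chi F,\qquad(A+V')\Omega'g=1-\chi^2\Omega'^\dagger .$$

Thus $\Omega'g+\Omega'\chi F^{-1}\chi\Omega'^\dagger$ is a bounded right inverse of the self-adjoint operator $H^X-E$. The excluded event does not depend on $E$. This proves Proposition 2 and completes the proof of the theorem. ∎

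## IV. Conclusions

Gapless TOTAIs exist, and they occur in the 3D BBH model with independent chiral disorder. The corner states and the octupole moment survive although localized levels are dense at the Fermi energy. For $\gamma$ slightly above 1, increasing the disorder first creates this phase and eventually replaces it by a trivial Anderson insulator.

At weak disorder, the topological and trivial phases are separated by a window of width $O(W^4\ln(1/W))$ around the SCBA line $\gamma=1+W^2/72$. Extrapolated to $\gamma=1.1$, this line gives $W_c=\sqrt{7.2}\approx2.68$, compatible with the value $2.55(20)$ of Ref. [7].

The results have definite limits. We have not computed $W_0$, so only statement 3 is claimed at $\gamma=1.1$ and $W\approx3$. The octupole moment is evaluated with open boundaries, and we do not evaluate the surface invariant $Q$ of Ref. [7]. Gaplessness here does not assert a nonzero value of the density $\rho(0)$. The behavior inside the transition window, and a proof of the diffusive metal seen at intermediate disorder, are not addressed.
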